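\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic curves with shift-invariant hypersurface preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H30, Secondary 30D35, 32Q45, 39A45}
\keywords{Holomorphic curve, forward invariant preimage, Picard's theorem, Green--Griffiths--Lang conjecture, ramified cover, Nevanlinna theory}

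\begin{abstract}
Consider any hypersurfaces without a common point on a projective variety. We show that the difference analogue of Picard's theorem holds for them if and only if the classical Picard theorem does. More precisely, a holomorphic curve of subexponential growth under which the hypersurfaces have forward invariant preimages with respect to $z\mapsto z+c$ either has a period $mc$, or has a Zariski closure covered by images of $\C^*$ that avoid the hypersurfaces. This proves a difference analogue of the logarithmic Green--Griffiths--Lang conjecture for $n+1$ or more hypersurfaces of $\P^n$ in the optimal total degree $n+2$. A second main theorem is obtained in the same range. The proofs rest on a rigidity theorem for ramified covers with many small points. Examples show that the assumptions on growth and multiplicities are sharp.
\end{abstract}

\maketitle

\section{Introduction}

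Picard's theorem has a difference counterpart in which omitted values are replaced by values with shift-invariant preimages, and constants by periodic functions \cite{HK}. Halburd, Korhonen and Tohge \cite{HKT} carried this over to Green's theorem on hyperplanes: a curve in $\P^n$ of hyper-order less than one is periodic as soon as $2n+1$ hyperplanes in general position have forward invariant preimages. Their tool, found also by Wong, Law and Wong \cite{WLW}, is a form of Cartan's second main theorem for the Casorati determinant. It has since been extended to slowly moving periodic hyperplanes \cite{KLT} and to hypersurfaces \cite{CX,HT}. The extensions to hypersurfaces pass to hyperplanes in a larger space, and need at least $n+2$ hypersurfaces.

The classical theory goes beyond this linear range. Noguchi, Winkelmann and Yamanoi \cite{NWY} proved the logarithmic Green--Griffiths--Lang conjecture for finite covers of semi-abelian varieties. In particular, a curve omitting $n+1$ transversal hypersurfaces of total degree at least $n+2$ is algebraically degenerate. One is led to ask which Picard-type theorems have a difference analogue. The purpose of this paper is to show that, for hypersurfaces without a common point, all of them do.

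Throughout, $X$ is an irreducible complex projective variety of positive dimension, and $D_0,\ldots,D_q$ are hypersurfaces of the ambient projective space, none containing $X$, such that
\begin{equation}\label{empty}
X\cap D_0\cap\cdots\cap D_q=\emptyset .
\end{equation}
No smoothness, irreducibility or general position is required of the $D_l$. We put
$$U=X\setminus(D_0\cup\cdots\cup D_q).$$
A \textit{$\C^*$-curve} in $U$ is the image of a non-constant algebraic morphism $\C^*\to U$. A variety is \textit{covered by $\C^*$-curves} if its $\C^*$-curves fill a dense Zariski open subset. Such a variety is never of log general type.

All holomorphic curves $f:\C\to X$ are assumed to lie in none of the $D_l$. Let $\nu_l(z)$ be the multiplicity of $f^*D_l$ at $z$, and let $c\in\C\setminus\{0\}$. As in \cite{HKT}, the preimage of $D_l$ is \textit{forward invariant} with respect to $\tau(z)=z+c$ if
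$$\nu_l(z)\le \nu_l(z+c)\qquad\text{for all }z\in\C.$$
We say that $f$ has \textit{subexponential growth} if its Cartan characteristic satisfies
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log^+T_f(r)}{r}=0.
\end{equation}
This holds when the hyper-order $\varsigma(f)=\limsup \log^+\log^+T_f(r)/\log r$ is less than one, and also under the minimal hyper-type condition of \cite{ZK}.

\begin{theorem}\label{main}
Let $f:\C\to X$ be a holomorphic curve of subexponential growth, and let $V$ be the Zariski closure of $f(\C)$. If $D_0,\ldots,D_q$ have forward invariant preimages under $f$ with respect to $\tau(z)=z+c$, then either $f$ has period $mc$ for some integer $m\ge1$, or $V\cap U$ is covered by $\C^*$-curves.
\end{theorem}

A difference analogue of the Green--Griffiths--Lang conjecture follows at once.

\begin{corollary}\label{ggl}
If $U$ is of log general type, then every curve as in Theorem~\ref{main} has a period $mc$ or is algebraically degenerate in $X$ over $\C$. This applies when $X=\P^n$, $q\ge n$, and $D_0+\cdots+D_q$ is a reduced normal crossing divisor of degree at least $n+2$.
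\end{corollary}

An empty preimage is forward invariant for every $c$, and a curve with a period $m(c)c$ for every $c$ is constant. So Corollary~\ref{ggl} contains the degeneracy theorem of \cite{NWY} for curves of subexponential growth in $U$. Its proof is independent of \cite{NWY}.

The next theorem answers the question asked above.

\begin{theorem}\label{picard}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] Every holomorphic map $\C\to U$ is constant.
\item[(ii)] $U$ contains no $\C^*$-curve.
\item[(iii)] There is an integer $m\ge1$, depending only on $X$ and the $D_l$, with the following property. For every $c\ne0$, every holomorphic curve $f:\C\to X$ of subexponential growth under which $D_0,\ldots,D_q$ have forward invariant preimages with respect to $\tau(z)=z+c$ has period $mc$.
\end{itemize}
\end{theorem}

The failure of forward invariance is measured by the counting function $\widetilde N_c(r,D_l)$ of the divisor $z\mapsto\max\{0,\nu_l(z)-\nu_l(z+c)\}$. Let $\mathcal P_c$ be the field of meromorphic functions of period $c$. We call $f$ \textit{algebraically non-degenerate over $\mathcal P_c$} if every form over $\mathcal P_c$ that vanishes on $f$ vanishes on $X$.

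\begin{theorem}\label{smt}
Suppose that $U$ is not covered by $\C^*$-curves, for instance that $U$ is of log general type. There is a constant $C$, depending only on $X$ and the $D_l$, such that every holomorphic curve $f:\C\to X$ with $\varsigma(f)<1$ which is algebraically non-degenerate over $\mathcal P_c$ satisfies
$$T_f(r)\le C\sum_{l=0}^q\widetilde N_c(r,D_l)$$
outside a set of finite logarithmic measure.
\end{theorem}

For the usual counting functions, inequalities of this type for $n+1$ hypersurfaces are due to Chen, Huynh, Sun and Xie \cite{CHSX} and to Ru and Wang \cite{RW}. The sharp inequality on surfaces was recently proved by Guo, Hou and Xie \cite{GHX}. Such results do not by themselves constrain forward invariant preimages, whose counting functions can be as large as the first main theorem allows. Our constants $m$ and $C$ are not effective, and we do not treat divisors that violate \eqref{empty}, such as a single irreducible hypersurface.

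The paper is arranged as follows. Section~\ref{coversec} states the rigidity theorem that takes the place of Cartan's theorem, and section~\ref{orbitsec} applies it to the set of all shifts of a curve. Applications are collected in section~\ref{applsec}. Section~\ref{logsec} contains the logarithmic difference estimate through which forward invariance enters, and section~\ref{sharpsec} discusses sharpness. The remaining proofs occupy sections~\ref{prooflog}--\ref{proofmain}.

\section{Finite covers with many small points}\label{coversec}

Fix a non-principal ultrafilter $\mathcal V$ on $\N$. Let $\M$ be the corresponding ultrapower of the field of meromorphic functions on $\C$. Its elements are sequences $g=(g_i)$, identified when they agree for $\mathcal V$-almost all $i$. Differentiation and the shift $\sigma g(z)=g(z+1)$ act termwise. Sequences serve only to make $m$ and $C$ independent of the curve. A single function is regarded as a constant sequence.

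A \textit{scale} is a sequence of pairs $(h_i,\mathcal U_i)$. Here $h_i(r)$ is positive and tends to infinity with $r$, and $\mathcal U_i$ is an ultrafilter on $[1,\infty)$ containing the complement of every set of finite linear measure. For a sequence $a=(a_i)$ of functions of $r$ we write
$$\Lim a=\lim_{i\to\mathcal V}\ \lim_{r\to\mathcal U_i}\frac{a_i(r)}{h_i(r)},$$
and we require of a scale that $\Lim\log r=0$. Put
$$K=\{g\in\M:\Lim T(r,g)<\infty\},\qquad k=\{g\in\M:\Lim T(r,g)=0\}.$$
The elements of $k$ are called \textit{small}. Both $K$ and $k$ are fields. They are algebraically closed in $\M$, because the characteristic of a root of a monic polynomial is at most the sum of those of the coefficients, up to $O(1)$.

The lemma on the logarithmic derivative gives, with an absolute constant $A$,
$$m(r,g'/g)\le A(\log^+T(r,g)+\log r)+O(1)$$
outside a set of finite measure. Therefore
\begin{equation}\label{lld}
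\Lim m(r,g'/g)=0\qquad(g\in K^*),
\end{equation}
and $K$ and $k$ are closed under differentiation. They need not be closed under $\sigma$.

\begin{theorem}\label{rigid}
Let $Z$ be a smooth geometrically integral variety over $k$, let $Y$ be a normal integral variety over $K$, and let $\pi:Y\to Z_K$ be finite and surjective. If the points $P\in Y(K)$ with $\pi(P)\in Z(k)$ are Zariski dense in $Y$, then the branch locus of $\pi$ is defined over $k$.
\end{theorem}

For the cover $y^2=g-x$ this says that $g\in K$ is small if $g-a$ is a square for infinitely many small $a$. That is a weak form of Nevanlinna's theorem on totally ramified values. For a general cover there are two further difficulties: the points may lie on unramified sheets, and they may satisfy differential equations.

\section{Shift orbits in finite covers of tori}\label{orbitsec}

After replacing the $D_l$ by multiples, we may assume that they are defined by forms $P_l$ of the same degree. By \eqref{empty}, the map $[P_0:\cdots:P_q]$ is a finite morphism $X\to\P^q$. It restricts to a finite morphism
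$$\pi=(P_1/P_0,\ldots,P_q/P_0):U\to\Gm^q .$$
A holomorphic curve in $X$, or a sequence of such curves, is a point $f\in U(\M)$. We write $u=(u_1,\ldots,u_q)=\pi(f)$. Monomials may have negative exponents.

We call $f$ \textit{special} if it lies in the image of a non-constant morphism $\Gm\to U$ defined over the algebraic closure $\overline\M$. Non-constant morphisms $\Gm\to U$ of bounded degree form a scheme of finite type over $\C$. Hence, if a special point exists, then $U$ contains a $\C^*$-curve. If some special point is a generic point of $U$ over $\C$, then $U$ is covered by $\C^*$-curves, by Chevalley's theorem.

\begin{theorem}\label{orbit}
Let $f\in U(\M)$ be a non-special point with infinite $\sigma$-orbit. There are integers $m,N\ge1$ and non-zero elements $s_1,\ldots,s_p$ of the field generated over $\C$ by the coordinates of the points $\sigma^jf$, $j\in\Z$, with the following properties.
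\begin{itemize}
\item[(a)] Each $u_l^N$ is a $\sigma^m$-invariant element times a monomial in $s_1,\ldots,s_p$.
\item[(b)] For any scale such that $s_1,\ldots,s_p\in K$ and $\sigma^{jm}u_l/u_l\in k$ for all $j$ and $l$, we have $s_1,\ldots,s_p\in k$.
\item[(c)] If the orbit is Zariski dense in $U_\M$, then $m=1$, the invariant factors in {\rm(a)} lie in $\C$, and each $s_a$ is a complex multiple of a monomial in $u$.
\end{itemize}
\end{theorem}

\begin{proof}
The automorphism $\sigma$ permutes the irreducible components of the Zariski closure of the orbit transitively. Replace $\sigma$ by a power $\sigma^m$ fixing each of them. Then the closure $Y\subset U_\M$ of $\{\sigma^jf\}$ is irreducible and of positive dimension. It is geometrically integral, since its $\M$-points are dense.

Let $\widetilde Y$ be the normalization of $Y$, and let $Z=\pi(Y)$. Let $B\subset Z$ be the union of the singular locus of $Z$ and the branch locus of $\widetilde Y\to Z$. These objects are stable under $\sigma$, and so is the non-normal locus of $Y$. By density of the orbit, each $\sigma^jf$ is therefore a normal point of $Y$ lying above $Z\setminus B$. Thus all $\sigma^jf$ are $\M$-points of the connected finite \'etale cover
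$$W=\widetilde Y\setminus\pi^{-1}(B)\longrightarrow Z\setminus B .$$

Choose $\rho$ so that the ideals of $Z$ and $B$ in $\M[t_1,\ldots,t_q]$ are generated in degrees at most $\rho$. For each ideal, take the reduced echelon basis of its part of degree at most $\rho$, with respect to a fixed ordering of the monomials. Its elements have the form
\begin{equation}\label{echelon}
t^\alpha+\sum_\beta p_{\alpha\beta}t^\beta,\qquad p_{\alpha\beta}\ne0 .
\end{equation}
Since such a basis is unique, the $p_{\alpha\beta}$ are $\sigma$-invariant, and they lie in every field of definition of $Y$ containing $\C$. Let $s_1,\ldots,s_p$ be all the elements $p_{\alpha\beta}u^{\beta-\alpha}$ from both bases. They are the coefficients of the reduced echelon bases for the translates
$$Z'=u^{-1}Z,\qquad B'=u^{-1}B.$$

Let $H\subset\Gm^q$ be the subgroup defined by the equations $t^{\beta-\alpha}=1$, for all pairs occurring in \eqref{echelon}. It preserves $Z$ and $B$. Suppose that $H$ is infinite, and let $\lambda:\Gm\to H$ be a non-trivial homomorphism. Then $t\mapsto\lambda(t)u$ maps into $Z\setminus B$, and we can pull $W$ back along it. Over $\overline\M$ every connected finite \'etale cover of $\Gm$ is isomorphic to $\Gm$. The component through $f$ would thus make $f$ special. So $H$ is finite, and the vectors $\beta-\alpha$ generate a group containing $N\Z^q$ for some $N$. This proves (a). If $Y=U_\M$, then $Z$ and $B$ are defined over $\C$, which gives (c).

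Now take a scale as in (b), and regard $W$ as a cover of $Z'\setminus B'$. The point $\sigma^jf$ lies above the $k$-point $\gamma_j=\sigma^ju/u$. The variety $Z'$ is the closure of the $\gamma_j$, so it is defined over $k$. By assumption, $B'$ is defined over $K$.

We claim that $W$ descends to $K$. The geometric fundamental group $\Pi$ of $Z'\setminus B'$ at $\gamma_0$ is the same over $\overline K$ and over $\overline\M$ \cite[XIII, 4.6]{SGA}. The rational point $\gamma_0$ splits the arithmetic fundamental groups. The pointed cover $(W,f)$ then corresponds to a subgroup $\Gamma\rtimes\mathrm{Gal}(\overline\M/\M)$ with $\Gamma$ open in $\Pi$. As $K$ is algebraically closed in $\M$, the group $\mathrm{Gal}(\overline\M/\M)$ maps onto $\mathrm{Gal}(\overline K/K)$. So the latter normalizes $\Gamma$, and $\Gamma\rtimes\mathrm{Gal}(\overline K/K)$ defines a model $W_0$ of $W$ over $K$.

Each $\sigma^jf$ is an $\M$-point of a finite fibre of $W_0$ above a $K$-point, and hence is a $K$-point. We may therefore apply Theorem~\ref{rigid} to the normalization in $K(W_0)$ of the smooth locus of $Z'$. Its branch locus is defined over $k$, and so is the singular locus of $Z'$. Thus both $Z'$ and $B'$ are defined over $k$, which means that $s_1,\ldots,s_p\in k$.
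\end{proof}

The use of a dense sequence of points that lift to a cover of a torus follows the pattern of Zannier's Hilbert irreducibility theorem for algebraic groups \cite{Za}.

\section{Applications to periodicity and shared sets}\label{applsec}

The Picard-type theorem of \cite{HKT} extends from hyperplanes to all hypersurfaces, with $c$ replaced by a multiple.

\begin{corollary}\label{2n1}
Let $\dim X=n$, and take $2n+1$ hypersurfaces of which no $n+1$ meet on $X$. A curve of subexponential growth in $X$ under which they all have forward invariant preimages has period $mc$, with $m$ independent of the curve.
\end{corollary}

\begin{proof}
A non-constant morphism $\C^*\to U$ extends to $\P^1\to X$. The extension meets every hypersurface, and can do so only at $0$ or $\infty$. This allows at most $2n$ hypersurfaces. So Theorem~\ref{picard} applies.
\end{proof}

For hypersurfaces of higher degree fewer are needed. The complement of three generic conics in $\P^2$ is hyperbolic \cite{DSW}, so the conclusion of Corollary~\ref{2n1} holds for these three curves. For $X=\P^1$ we obtain the following.

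\begin{corollary}\label{sets}
Let $S_0,S_1\subset\P^1$ be disjoint non-empty finite sets with at least three points in total. There is an integer $m=m(S_0,S_1)\ge1$ such that a meromorphic function $f$ of subexponential growth has period $mc$ whenever the multisets $f^{-1}(S_0)$ and $f^{-1}(S_1)$ are forward invariant under $z\mapsto z+c$.
\end{corollary}

In particular this applies if $f(z)$ and $f(z+c)$ share both sets, counting multiplicities. Earlier results on this problem, such as \cite{Ah,Zh}, give the period $c$ itself, but concern larger sets of a special form.

\section{Logarithmic difference estimate for forward invariant zeros}\label{logsec}

The logarithmic difference lemma \cite[Theorem 5.1]{HKT} makes the proximity function of a shift quotient small with respect to the function itself. For Theorem~\ref{orbit} we need more. The whole characteristic of the quotient must remain small after arbitrary periodic factors have been removed from the function.

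\begin{theorem}\label{logdiff}
Let $g_0,\ldots,g_q$ be non-zero entire functions without common zeros, each with forward invariant zeros with respect to $\tau(z)=z+c$. Put $u_l=g_l/g_0$. Let $N\ge1$, and let $s_1,\ldots,s_p$ be non-zero meromorphic functions such that each $u_l^N$ is an element of $\mathcal P_c$ times a monomial in $s_1,\ldots,s_p$. Suppose that not all $u_l^N$ lie in $\mathcal P_c$, and that
$$h(r)=1+\sum_{a=1}^pT(r,s_a)\qquad\text{satisfies}\qquad\liminf_{r\to\infty}\frac{\log h(r)}r=0.$$
Then $\log r=o(h(r))$, and there is a set $E$ of infinite linear measure such that
$$T\left(r,\frac{u_l(z+jc)}{u_l(z)}\right)=o(h(r))\qquad(r\to\infty,\ r\in E)$$
for all $l$ and all $j\in\Z$.
\end{theorem}

\section{Sharpness of Theorems \ref{main} and \ref{picard}}\label{sharpsec}

In this section $c=1$. The first example shows that the number $0$ in \eqref{growth} cannot be replaced by any positive absolute constant.

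\begin{example}
In $\P^n$ take the coordinate hyperplanes and the hypersurface $\prod_{i=1}^n(x_i-x_0)=0$. Then $U=(\C\setminus\{0,1\})^n$ contains no $\C^*$-curve. Let $f=[1:f_1:\cdots:f_n]$ with $f_i(z)=\exp(2^{(z+i)/n})$. We have $f_i(z+1)=f_{i+1}(z)$ for $i<n$, and $f_n(z+1)=f_1(z)^2$. Hence
$$\prod_i(f_i(z+1)-1)=(f_1(z)+1)\prod_i(f_i(z)-1).$$
So all preimages are forward invariant, and $\log T_f(r)\le(r\log2)/n+O(1)$. But $f$ has no integer period. For $n=1$ this is essentially an example of \cite{HKT}.
\end{example}

Multiplicities cannot be ignored, even for hyperplanes.

\begin{example}
Let $a_0,\ldots,a_4$ be distinct modulo $\Z$, and let $p$ be a polynomial in $e^{2\pi iz}$ with $p(a_l)=a_l$ for all $l$. The five lines $a_l^2x_0-a_lx_1+x_2=0$ are in general position. On the non-periodic curve $f=[1:p+z:pz]$, which has order one, their equations become $(a_l-p)(a_l-z)=0$. As sets, the preimages are the $p^{-1}(a_l)$, and these are invariant.
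\end{example}

\begin{example}
The function $e^{2\pi iz/m}$, with $S_0=\{\infty\}$ and $S_1$ the set of $m$th roots of unity, shows that the multiple $m$ is needed and has no absolute bound. The Zariski dense curve $[1:e^z:e^{z^2}:\cdots:e^{z^n}]$ omits $n+1$ hyperplanes and has no integer period. Hence the degree $n+2$ in Corollary~\ref{ggl} and the number three in Corollary~\ref{sets} are optimal.
\end{example}

\section{The proof of Theorem \ref{logdiff}}\label{prooflog}

We may assume that $c=1$. For fixed $a\in\C$ and $\varepsilon>0$ we have
\begin{equation}\label{shiftT}
T(r,w(z+a))\le(1+\varepsilon)T(r+|a|,w)+O(1),
\end{equation}
and likewise for counting functions. This follows from the Ahlfors--Shimizu form of $T$, since the translate by $a$ of the disc $|z|\le t$ lies in the disc $|z|\le t+|a|$.

\begin{lemma}\label{average}
Let $w\not\equiv0$ be meromorphic. For $L\ge2$ and $R\ge4L$,
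$$\int_R^{R+L}m\left(r,\frac{w(z+1)}{w(z)}\right)dr\le A\,T(R+4L,w)+A_w,$$
where $A$ is absolute and $A_w$ depends only on $w$.
\end{lemma}

\begin{proof}
The letter $A$ denotes varying absolute constants. Put $v=\log|w|$. Since $|v(z+1)-v(z)|\le\int_0^1|\nabla v(z+t)|\,dt$ almost everywhere, the left side is at most $AR^{-1}\iint_\Omega|\nabla v|$, where $\Omega=\{R-L\le|z|\le R+2L\}$.

Let $\Delta$ be a disc of radius $L/2$. Let $n(2\Delta)$ count the zeros and poles of $w$ in the concentric disc $2\Delta$ of radius $L$. On $2\Delta$ the function $v$ is a harmonic function plus $n(2\Delta)$ terms $\pm\log(|z-a|/L)$. Each such term has $L^1$-norm at most $AL^2$, and its gradient has $L^1$-norm at most $AL$. The gradient estimate for harmonic functions then gives
$$\iint_\Delta|\nabla v|\le\frac AL\iint_{2\Delta}|v|+AL\,n(2\Delta).$$
Cover $\Omega$ by such discs, centred in $\Omega$, whose doubles have bounded overlap. The doubles lie in $\Omega'=\{R-2L\le|z|\le R+3L\}$. By the first main theorem,
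$$\iint_{\Omega'}|v|\le ALR\,(T(R+4L,w)+A_w),\qquad n(\Omega')\le\frac{AR}L\,(T(R+4L,w)+A_w).$$
Summing over the discs proves the lemma.
\end{proof}

\noindent\textit{Proof of Theorem \ref{logdiff}: }
Write $u_l^N=p_lw_l$, where $p_l\in\mathcal P_1$, $w_l$ is a monomial in the $s_a$, and $p_0=w_0=1$. Put $\nu_l(z)=\ord_zg_l$ and
$$e(z)=\sum_l(\nu_l(z+1)-\nu_l(z)),\qquad d(z)=\sum_l|\ord_zw_l|.$$
Given $z$ and $L\in\N$, choose $i$ with $\nu_i(z+L)=0$. Forward invariance gives $\nu_i(z)=0$ too. Hence
$$N(\nu_l(z+L)-\nu_l(z))=\ord_{z+L}(w_l/w_i)-\ord_z(w_l/w_i).$$
Summing over $l$, we obtain
\begin{equation}\label{telescope}
\sum_{j=0}^{L-1}e(z+j)\le q\,(d(z)+d(z+L)).
\end{equation}

If all $s_a$ were rational, then $d$ would have finite support, and \eqref{telescope} would give $e\equiv0$. The rational functions $w_l$ would then have periodic divisors and be constant, contrary to the assumption. Thus $\log r=o(h(r))$.

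Let $\gamma_l=u_l(z+1)/u_l(z)$ and $\Theta(r)=\sum_lT(r,\gamma_l)$. The pole divisor of $\gamma_l$ is at most $e$. Summing \eqref{telescope} over $|z|\le t+L$ gives $L\,n_e(t)\le2q\,n_d(t+2L)$ for the unintegrated counting functions. Therefore
$$N(r,\gamma_l)\le\frac{C}{L}\,h(r+2L)+O_L(1).$$
Here and below $C$ is independent of $L$.

For each $L$ there are arbitrarily large $R$ with $h(R+4L)\le2h(R)$, since otherwise $h$ would grow at least exponentially. Choose such an $R=R_L\ge 4L$ so large that $R_L>R_{L-1}+1$ and the term $O_L(1)$ is at most $h(R_L)/L$. As $\gamma_l^N=w_l(z+1)/w_l(z)$, Lemma~\ref{average} yields
$$\int_{R_L}^{R_L+L}\Theta(r)\,dr\le Ch(R_L),\qquad\text{whence}\qquad\Theta(R_L+L/2)\le\frac{2C}L\,h(R_L).$$
Put $E=\bigcup_L[R_L,R_L+1]$. Then $\Theta(r+j)=o(h(r))$ on $E$ for every fixed $j$. Since $u_l(z+j)/u_l(z)$ is a product of shifts of $\gamma_l^{\pm1}$, the assertion follows from \eqref{shiftT}. \hfill$\Box$

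\section{The proof of Theorem \ref{rigid}}\label{proofrigid}

We use Vojta's dictionary \cite{Vo}, combined with ultrafilter limits as in the theory of globally valued fields \cite{GVF}. For $r>1$, give the circle $|v|=r$ the measure $d\theta/2\pi$. Give each interior point $v$ the mass $\log(r/|v|)$, or $\log r$ if $v=0$. For a meromorphic function $g$, put $|g|_v=|g(v)|$ on the circle and $\log|g|_v=-\ord_vg$ in the interior. For $g\in K$ this is done termwise, and $v$ is omitted from the notation. We write $\iota$ for the indicator function of the interior, and
$$I(\phi)=\Lim\int\phi\,dv .$$

By Jensen's formula, $I(\log|g|)=0$ for $g\in K^*$. Hence the height
$$\hgt(g)=I(\log\|g\|),\qquad\|g\|=\max_a|g_a|,$$
of a non-zero tuple over $K$ depends only on its projective class. It vanishes exactly when the tuple is proportional to one over $k$. For a polynomial $Q$, the symbols $\|Q\|$ and $\hgt(Q)$ refer to its coefficients.

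We write $\phi\lesssim\psi$ if $I((\phi-\psi)^+)=0$. The following terms may be neglected in such inequalities: constants on the circle, $\pm\log|a|$ for $a\in k^*$, and, by \eqref{lld}, $\log^+|g^{(j)}/g|$ on the circle for $g\in K^*$. Only finitely many such inequalities are combined at a time.

A \textit{bound} is a function $\ell=\log\max\{1,|c_1|,\ldots,|c_n|\}$ with $c_a\in K$. Sums and maxima of bounds are bounds. If a rational function $g$ on a $K$-variety is integral over $K[x_1,\ldots,x_d]$, its integral equation gives a bound $\ell$, independent of $P$, with
\begin{equation}\label{integral}
\log|g(P)|\lesssim\ell\qquad\text{whenever }x(P)\in k^d.
\end{equation}
When working with a dense set of points, we tacitly remove those at which one of the finitely many rational functions in use is not regular.

The first lemma says that a pole which is not defined over $k$ is detected by a dense set of points, whichever sheet it lies on. It is an interpolation determinant version of Runge's method.

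\begin{lemma}\label{runge}
Let $Y$ be an integral $K$-variety, let $x=(x_1,\ldots,x_d)$ be a transcendence basis of $F=K(Y)$, and put $e=[F:K(x)]$. Let $\Sigma\subset Y(K)$ be Zariski dense, with $x(P)\in k^d$ for $P\in\Sigma$. Let $Q\in K[x]$ be irreducible, let $\nu$ be an extension to $F$ of the $Q$-adic valuation, and let $\varphi\in F$ satisfy $\nu(\varphi)<0$. If $\ell$ is a bound and
$$I\big((\log|\varphi(P)|-\ell)^+\big)\le\eta\qquad\text{for all }P\in\Sigma,$$
then $\hgt(Q)\le e\eta$.
\end{lemma}

\begin{proof}
Let $R_m\subset K[x]$ be the space of polynomials of degree at most $m$. Put $\rho_m=\dim R_m=m^d/d!+O(m^{d-1})$ and $\delta=\deg Q$. Choose a basis $g_1,\ldots,g_e$ of $F/K(x)$ which is integral over $K[x]$, and let $\ell_0$ be a common bound for it as in \eqref{integral}. Fix $t\in\N$, and define
$$E_0=\bigoplus_aR_mg_a,\qquad E_i'=E_{i-1}+\varphi^iQR_{m-\delta},\qquad E_i=E_i'+\varphi^iR_m\qquad(1\le i\le t).$$
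Every element of $E_i'$ has valuation greater than $i\nu(\varphi)$. Hence multiplication by $\varphi^i$ induces an isomorphism
\begin{equation}\label{graded}
R_m/QR_{m-\delta}\cong E_i/E_i'.
\end{equation}
Expand $\varphi,\ldots,\varphi^t$ in the basis $g_a$, with a common denominator $G$. This shows that $GE_t\subset\bigoplus_aR_{m+O_t(1)}g_a$, and so
$$n:=\dim E_t=e\rho_m+O_t(m^{d-1}).$$
By density, there are $P_1,\ldots,P_n\in\Sigma$ for which evaluation $E_t\to K^n$ is bijective.

Let $J$ be a set of $\rho_m-\rho_{m-\delta}$ monomials in $R_m$. Form the following $n$ functions:
\begin{itemize}
\item the basis $x^\alpha g_a$ of $E_0$;
\item for each $i$, a fixed family of functions $\varphi^iQx^\alpha$ giving a basis of $E_i'/E_{i-1}$;
\item for each $i$, the functions $\varphi^ix^\alpha$ with $x^\alpha\in J$.
\end{itemize}
Let $\Delta_J$ be the determinant of their values at $P_1,\ldots,P_n$. By \eqref{graded},
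$$\Delta_J=\pm\kappa\,p_J^{\,t},$$
where $\kappa\in K^*$ is independent of $J$, and $p_J$ is the maximal minor, complementary to $J$, of multiplication by $Q$ from $R_{m-\delta}$ to $R_m$. The $p_J$ are forms over $\Z$ of degree $\rho_{m-\delta}$ in the coefficients of $Q$. They have no common non-trivial zero, since multiplication by a non-zero polynomial is injective. Therefore
\begin{equation}\label{lower}
\hgt\big((\Delta_J)_J\big)=t\rho_{m-\delta}\hgt(Q).
\end{equation}

Put $\psi_P=(\log|\varphi(P)|-\ell)^+$. In the row of $P$, the entries from the first family have logarithm $\lesssim\ell_0$. The other $O_t(m^{d-1})$ entries have logarithm $\lesssim t\ell+\log^+\|Q\|+t\psi_P$. Expanding the determinant gives
$$\log|\Delta_J|\lesssim e\rho_m\ell_0+O_t(m^{d-1})\,(t\ell+\log^+\|Q\|)+t\sum_{j=1}^n\psi_{P_j}.$$
Together with \eqref{lower} this yields
$$t\rho_{m-\delta}\hgt(Q)\le e\rho_mI(\ell_0)+te\rho_m\eta+O_t(m^{d-1}).$$
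Divide by $t\rho_m$, let $m\to\infty$, and then let $t\to\infty$.
\end{proof}

The second lemma is a weak truncated second main theorem for moving hyperplanes. We need it with respect to a scale, so we give the proof, which uses the device of Steinmetz \cite{St} and Shirosaki \cite{Sh}.

\begin{lemma}\label{moving}
Let $Q\in K[x_1,\ldots,x_d]$ with $\hgt(Q)>0$, and put $\lambda_a=\log\|Q\|-\log|Q(a)|$. For every $\varepsilon>0$ there is $M\in\N$ such that
$$I\big((\lambda_a-M\iota)^+\big)\le\varepsilon$$
for all $a\in k^d$ outside a proper Zariski closed subset of $\A^d$.
\end{lemma}

\begin{proof}
Write $Q=\sum_{i=0}^nc_iq_i$, where the $c_i\in K$ and the $q_i\in k[x]$ are both linearly independent over $k$. Then $n\ge1$, the difference $\log\|c\|-\log\|Q\|$ is negligible, and $0\lesssim\lambda_a$.

Fix an integer $b>2n(n+1)\hgt(Q)/\varepsilon$ with $b>n$. Let $a_1,\ldots,a_b\in k^d$ be such that any $n+1$ of the vectors $(q_i(a_j))_i$ are linearly independent. Every Zariski dense subset of $k^d$ contains such points. It is therefore enough to find $M$, depending only on $n$ and $b$, with
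\begin{equation}\label{sumb}
\sum_{j=1}^bI\big((\lambda_{a_j}-M\iota)^+\big)\le2n(n+1)\hgt(Q).
\end{equation}

Let $V_s\subset k$ be the span, over the constants of the derivation, of the products of at most $s$ of the elements $q_i(a_j)$. Its dimension is bounded by a polynomial in $s$ depending only on $n$ and $b$. So $\dim V_{s+1}\le2\dim V_s$ for some $s$ bounded in terms of $n$ and $b$. The space $E=\bigoplus_iV_{s+1}c_i$ has dimension $\mu=(n+1)\dim V_{s+1}$, and we let $M=M(n,b)$ be an upper bound for $\mu$. Let $W\in K^*$ be the Wronskian of a basis of $E$. Up to a constant factor it is independent of the basis.

Fix $j$, and choose a basis of $E$ containing the functions $\beta Q(a_j)$, where $\beta$ runs over a basis of $V_s$. All basis elements $g$ satisfy $\log|g|\lesssim\log\|c\|$, and the ones just named satisfy $\log|g|\lesssim\log\|c\|-\lambda_{a_j}$. We claim that
\begin{equation}\label{wronskian}
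\log|W|+\dim V_s\cdot(\lambda_{a_j}-M\iota)^+\lesssim\mu\log\|c\|.
\end{equation}
On the circle this follows from \eqref{lld}. At an interior point, choose $i$ with $|c_i|=\|c\|$. Then $W/c_i^\mu$ is the Wronskian of the functions $G=g/c_i$, and for $0\le r'<\mu$,
$$\log|G^{(r')}|\le-(-\log|G|-M)^++M\log^+|G|.$$
The last term is negligible, and \eqref{wronskian} follows.

Taking the maximum over $j$ in \eqref{wronskian} and applying $I$, we obtain
$$I\big(\max_j(\lambda_{a_j}-M\iota)^+\big)\le2(n+1)\hgt(Q).$$
Any $n+1$ of the $Q(a_j)$ span the $c_i$ over $k$, so the minimum of any $n+1$ of the $\lambda_{a_j}$ is $\lesssim0$. Hence the sum over $j$ is $\lesssim n$ times the maximum. This proves \eqref{sumb}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{rigid}: }
As in \cite{CZ,NWY}, the starting point is that ramification forces tangency with the branch divisor. By the purity theorem, the branch locus has pure codimension one. Suppose that one of its components is not defined over $k$. Since $k$ is algebraically closed in $K$, prime divisors of $Z$ remain prime in $Z_K$, so this component has dense image in $Z$.

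Replace $Z$ by an affine open subset, and take a finite morphism $x:Z\to\A^d_k$ with $d=\dim Z$. The component maps onto a hypersurface $Q=0$, where $Q\in K[x]$ is irreducible and divides no non-zero element of $k[x]$. In particular $\hgt(Q)>0$. We normalize one coefficient of $Q$ to be $1$. Ramification gives a prime divisor $w$ of $Y$ with
\begin{equation}\label{ram}
\ord_wQ\ge2 .
\end{equation}

We next adjoin derivatives. Consider the points $(P,x(P)')\in Y\times\A^d$, where $P$ runs over the given dense set. Let $Y_1$ be a component of their Zariski closure which dominates $Y$, and let $\Sigma$ be the dense set of these points lying on $Y_1$. Denote the additional coordinates by $x'$, and put $F=K(Y_1)$. The derivation of $K$ extends uniquely to a derivation $\partial:K(Y)\to F$ with $\partial x_i=x_i'$. Differentiating the minimal polynomial of $g\in K(Y)$ over $K(x)$ shows that
\begin{equation}\label{chain}
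(\partial g)(P)=g(P)'
\end{equation}
for all $P\in\Sigma$ outside a proper closed subset.

The functions $x,x'$ take values in $k$ on $\Sigma$, so their ideal of relations is defined over $k$. Choose a subfamily $\xi$ of $x'$ such that $(x,\xi)$ is a transcendence basis of $k(x,x')/k$. It is then also a transcendence basis of $F/K$. Put $e=[F:K(x,\xi)]$. Extend $\ord_w$ to $K(Y)(\xi)$ by the Gauss rule, then extend it to $F$, and normalize the resulting valuation $\nu$ by $\nu(Q)=1$. On $K(x,\xi)$ it is the $Q$-adic valuation.

The valuation $\nu$ is trivial on $k(x,\xi)$, and hence on $k(x,x')$. The field $K(x,x')$ is generated over $K(x,\xi)$ by a primitive element of $k(x,x')/k(x,\xi)$, whose discriminant is a unit for $\nu$. So $\nu$ takes integer values on $K(x,x')$. As $\partial Q\in K[x,x']$, the number $\nu(\partial Q)$ is a non-negative integer. We distinguish two cases.

\smallskip
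\textit{Case 1: $\nu(\partial Q)=0$.} There is $g\in K[Y]$ with $\nu(\partial g)<0$. Otherwise $\partial$ would map the local ring of $w$ into the valuation ring of $\nu$, and \eqref{ram} would give $\nu(\partial Q)>0$. Let $\ell$ be a bound for $g$ as in \eqref{integral}. Differentiation at most doubles the order of a pole. So \eqref{chain} and \eqref{lld} give $\log|(\partial g)(P)|\lesssim2\ell$ on a dense subset of $\Sigma$. Lemma~\ref{runge}, applied in the variables $(x,\xi)$ with $\varphi=\partial g$ and $\eta=0$, yields $\hgt(Q)=0$. This is a contradiction.

\smallskip
\textit{Case 2: $\nu(\partial Q)\ge1$.} The valuation ring of $\nu$ is a localization of the integral closure of $K[x,\xi]$ in $F$. Hence $\partial Q/Q=g_1/g$, where $g_1$ and $g$ are integral over $K[x,\xi]$ and $\nu(g)=0$. Let $\ell$ be a common bound for $g_1$ and $g$. Choose $0<\varepsilon<\hgt(Q)/e$, take $M$ from Lemma~\ref{moving}, and put $\varphi=g^M/Q$. Then $\nu(\varphi)=-1$.

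Let $P\in\Sigma$ and $a=x(P)$. At an interior zero of $Q(a)$, the function $g_1(P)/g(P)=Q(a)'/Q(a)$ has a simple pole, so $\log|g(P)|=\log|g_1(P)|-1$ there. At all other interior points, $|\varphi(P)|\le|g(P)|^M$. Since $-\log|Q(a)|\le\lambda_a$ everywhere, it follows that
$$\log|\varphi(P)|\lesssim M\ell+(\lambda_a-M\iota)^+ .$$
By Lemma~\ref{moving}, the hypothesis of Lemma~\ref{runge} holds on a dense subset of $\Sigma$, with the bound $M\ell$ and $\eta=\varepsilon$. Hence $\hgt(Q)\le e\varepsilon$, which contradicts the choice of $\varepsilon$. \hfill$\Box$

\section{The proofs of Theorems \ref{main}, \ref{picard} and \ref{smt}}\label{proofmain}

By rescaling the variable we may assume that $c=1$ for every curve considered.

\begin{lemma}\label{special}
Let $f_i:\C\to X$, $i\in\N$, be curves of subexponential growth under which all $D_l$ have forward invariant preimages. If $f=(f_i)\in U(\M)$ has an infinite $\sigma$-orbit, then $f$ is special.
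\end{lemma}

\begin{proof}
Suppose not, and take $m,N,s_1,\ldots,s_p$ from Theorem~\ref{orbit}. The elements $u_l^N$ are not all $\sigma^m$-invariant. Otherwise the orbit of $u$ would be finite, and so would that of $f$, since $\pi$ is finite.

For almost all $i$, the components $s_{a,i}$ are rational expressions in the coordinates of finitely many shifts of $f_i$. By \eqref{shiftT},
$$h_i(r):=1+\sum_aT(r,s_{a,i})\le C\,T_{f_i}(r+C)+O(1),$$
so $\liminf\log h_i(r)/r=0$. Theorem~\ref{logdiff}, with step $m$ and $g_l=P_l(f_i)$ for a reduced representation of $f_i$, thus applies for almost all $i$. It provides sets $E_i$ of infinite measure.

Choose an ultrafilter $\mathcal U_i$ containing $E_i$ and the complements of all sets of finite measure. For the scale $(h_i,\mathcal U_i)$, all $s_a$ lie in $K$ and all $\sigma^{jm}u_l/u_l$ lie in $k$. Theorem~\ref{orbit}(b) gives $s_1,\ldots,s_p\in k$. But $\sum_a\Lim T(r,s_a)=1$, a contradiction.
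\end{proof}

\noindent\textit{Proof of Theorem \ref{main}: }
Assume that $f$ has no positive integer period, and replace $X$ by $V$. The constant sequence $f$ has an infinite orbit, and it is a generic point of $U$ over $\C$. By Lemma~\ref{special} it is special. Hence $U$ is covered by $\C^*$-curves. \hfill$\Box$

\medskip

\noindent\textit{Proof of Theorem \ref{picard}: }
If $\phi:\C^*\to U$ is a non-constant morphism, then $\phi(e^z)$ has order one and omits all $D_l$. It takes infinitely many values on every set $m\Z$. So each of (i) and (iii) implies (ii).

By Borel's theorem, the image under $\pi$ of an entire curve in $U$ is Zariski dense in a translate of a subtorus. The main theorem of \cite{NWY} then shows that the normalization of the Zariski closure of the curve in $U$ is an \'etale cover of this translate, and hence a torus. Thus (ii) implies (i).

Finally, suppose that (iii) fails. For each $i$ choose a curve $f_i$ which satisfies the assumptions in (iii) and does not have period $i!$. Then $f=(f_i)$ has an infinite orbit, and it is special by Lemma~\ref{special}. So $U$ contains a $\C^*$-curve, and (ii) fails. \hfill$\Box$

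\medskip

\noindent\textit{Proof of Theorem \ref{smt}: }
Suppose that there is no such constant. For every $i$ there is then a curve $f_i$ satisfying the assumptions, and a set $E_i$ of infinite logarithmic measure on which
\begin{equation}\label{fail}
\sum_l\widetilde N_1(r,D_l)<T_{f_i}(r)/i .
\end{equation}
Put $h_i=\max\{1,T_{f_i}\}$. Choose $\mathcal U_i$ containing $E_i$ and the complements of all sets of finite logarithmic measure. If $f_i$ is transcendental, then $\log r=o(h_i(r))$. If $f_i$ is rational, then some $f_i^*D_l$ is finite and non-empty, so the left side of \eqref{fail} is at least $\log r-O(1)$. Hence $\Lim\log r=0$, and $(h_i,\mathcal U_i)$ is a scale.

We use two results of \cite{HKT}, namely Theorem 5.1 and Lemma 8.3 there. Outside sets of finite logarithmic measure, they give
$$m\left(r,\frac{w(z+1)}{w(z)}\right)=o(T(r,w)),\qquad S(r+j)=(1+o(1))S(r),$$
for non-constant meromorphic $w$ and continuous non-decreasing $S\ge0$, both of hyper-order less than one.

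Let $\gamma_l=\sigma u_l/u_l$. In each component its pole order at $z$ is at most
$$(\nu_l(z)-\nu_l(z+1))^++(\nu_0(z)-\nu_0(z+1))^++\big(\nu_0(z+1)-\nu_0(z)\big).$$
By \eqref{shiftT} and the second result, the last term contributes at most $o(h_i(r))$ to the counting function. So \eqref{fail} and the first result give $\gamma_l\in k$. Using \eqref{shiftT} and the second result again, we get $\sigma^j\gamma_l\in k$, and hence $\sigma^ju_l/u_l\in k$, for all $j\in\Z$.

The ideal of the orbit of $f=(f_i)$ is $\sigma$-stable. By uniqueness of reduced echelon bases, it is generated by polynomials with $\sigma$-invariant coefficients. Almost all components of such a polynomial have coefficients in $\mathcal P_1$ and vanish on $f_i$, so they vanish on $U$. Thus the orbit is Zariski dense in $U_\M$. In particular, it is infinite and $f$ is generic over $\C$. As $U$ is not covered by $\C^*$-curves, $f$ is not special.

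Since $u_1,\ldots,u_q\in K$, parts (b) and (c) of Theorem~\ref{orbit} now give $u_1,\ldots,u_q\in k$. On the other hand, \eqref{empty} implies $\hgt(1,u_1,\ldots,u_q)=\deg P_0>0$. This contradiction completes the proof. \hfill$\Box$

\end{document}
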